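\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2019}
\nolinenumbers
\usepackage{mathtools,amssymb}
\newcommand{\eps}{\epsilon}
\newcommand\pnt[1]{\mathbf{#1}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\gbox}{\mathtt{box}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Lower Bounds for Path and Range Sums in Every Dimension}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Lower Bounds for Path and Range Sums}
\authorrunning{Claude}
\Copyright{Claude}

\begin{document}
\maketitle

\begin{abstract}
Let each of the $n$ nodes of a tree carry a value and a $d$-dimensional weight vector, for a constant $d \geq 1$.
A \textit{path sum query} adds up the values of those nodes of a path whose weight vectors lie in an orthogonal range.
These queries include $(d+1)$-dimensional \textit{orthogonal range sums}, for which all our lower bounds already hold.
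Range trees pay a factor of $\lg n/\lg\lg n$ in query time per dimension, and this is known to be necessary if subtraction is forbidden.
If subtraction and arbitrary polylogarithmic update time or space overhead are allowed, the known query lower bounds stop growing at two dimensions.

We prove tight bounds in every dimension for data structures that store linear combinations of the values, in terms of a bound $\kappa$ on the query coefficients and on the factorization norm of the stored combinations.
With amortized update time $t_u$, a query needs $\Omega((\lg n/\lg(\kappa t_u\lg n))^{d+1})$ time.
In particular, the optimal query time in the oblivious group model with bounded multiplicity and polylogarithmic update time is $\Theta((\lg n/\lg\lg n)^{d+1})$.
For the static problem with $n\polylog n$ space and polylogarithmic $\kappa$, it is $\Theta((\lg n/\lg\lg n)^{d})$.
Finally, we obtain a conditional bound in the cell-probe model.
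Path counting in $n\polylog n$ space and $\O(\lg^{d-\eps}n)$ time would give locally decodable codes of length $k\polylog k$ that use $\polylog k$ queries and tolerate $2^{\lg^{\Omega(1)}k}$ errors.
\end{abstract}

\section{Introduction}\label{section:introduction}

Aggregating data along a path of a tree, subject to conditions on the nodes, is a basic task in the processing of hierarchical data~\cite{Chazelle87,HMZ16,HK19}.
In a tree-shaped network, for instance, one may ask for the total delay caused by those routers between two hosts whose age and capacity fall within given limits.
The known solutions descend from range trees~\cite{Bentley80}, and every additional attribute makes a query slower by nearly a logarithmic factor.
This paper asks whether that loss can be avoided.

We use the setting of He and Kazi~\cite{HK19}.
A tree $T$ has $n$ nodes, and a node $v$ has a \textit{weight vector} $\pnt{w}(v)\in[n]^d$, where $d\geq 1$ is a constant.\footnote{We write $[n]$ for $\{1,\ldots,n\}$, $\lg$ for the binary logarithm, and $\polylog n$ for $\lg^{\O(1)}n$.}
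We also give $v$ a real \textit{value} $g(v)$.
A query specifies two nodes $x,y$ and a range $Q=\prod_{i=1}^d[q_i,q_i']$.
Writing $P_{x,y}$ for the path between $x$ and $y$, we study three problems:
\begin{itemize}
\item \emph{Static Path Sum}: return the sum of $g(z)$ over all $z\in P_{x,y}$ with $\pnt{w}(z)\in Q$.
\item \emph{Dynamic Path Sum}: answer the same queries when all the values start at zero, and an update adds its argument to the value of one node. The tree and the weight vectors do not change.
\item \emph{Path Counting}: the static problem with all the values equal to $1$.
\end{itemize}
If $T$ is itself a path, these are the classical orthogonal range sum and range counting problems in $D=d+1$ dimensions.

\subsection{Previous Work}

\subparagraph*{Path Queries in Weighted Trees.}
For $d=1$, Chazelle~\cite{Chazelle87} supported path counting in linear space and $\O(\lg n)$ time, and He et al.~\cite{HMZ16} reduced the time to $\O(\lg n/\lg\lg n)$.
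For general $d$, He and Kazi~\cite{HK19} achieved $\O((\lg n/\lg\lg n)^d)$ time with $\O(n(\lg n/\lg\lg n)^{d-1})$ words.
Their bounds equal those of J\'aJ\'a et al.~\cite{JMS04} for range counting in $d+1$ dimensions.

\subparagraph*{Lower Bounds for Orthogonal Range Queries.}
Without subtraction, the dependence on the dimension has long been understood.
Following Fredman~\cite{Fredman81}, Chazelle~\cite{Chazelle90} proved that $S$ stored semigroup sums force a query time of $\Omega((\lg n/\lg(2S/n))^{D-1})$, and that $n$ insertions and queries take $\Omega(n(\lg n/\lg\lg n)^D)$ time.

Much less is known in the \textit{group model}, where subtraction is available.
The one-dimensional dynamic problem was studied by Fredman~\cite{Fredman82} and by Fredman and Saks~\cite{FS89}, and settled by P\u{a}tra\c{s}cu and Demaine~\cite{PD06}.
For $D=2$, P\u{a}tra\c{s}cu~\cite{Patrascu07} proved query bounds of $\Omega(\lg n/\lg\lg n)$ for $n\polylog n$ space and $\Omega((\lg n/\lg\lg n)^2)$ for polylogarithmic update time.
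Both also hold in the cell-probe model~\cite{Patrascu07,Larsen12}, where Ko~\cite{Ko26} recently reached the second bound for a problem with one-bit answers.

Dynamic bounds that grow with $D$ are known for \textit{oblivious} data structures, whose stored sums are fixed in advance, provided that all the coefficients are bounded by a \textit{multiplicity} $\Delta$.
Larsen~\cite{Larsen14}, and Larsen and Nguyen~\cite{LN12}, bounded the product of the update time $t_u$ and the query time $t_q$.
The factorization norm estimates of Matou\v{s}ek et al.~\cite{MNT20} give the sharp form $\sqrt{t_ut_q}=\Omega(\lg^D n/\Delta^2)$.
This says nothing about the query time once $t_u\geq\lg^{2D}n$.
To our knowledge, the planar bound has remained the best one for such update times, however large $D$ is.

\subparagraph*{Locally Decodable Codes.}
Such a code allows any one of $k$ message bits to be recovered from a few bits of a corrupted codeword~\cite{KT00}.
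Kopparty et al.~\cite{KMRS17} constructed codes of length $\O(k)$ that tolerate a constant fraction of errors with $2^{\O(\sqrt{\lg k\lg\lg k})}$ queries.
With length $k\polylog k$ and only $\polylog k$ queries, the constructions known to us encode short blocks separately and tolerate $2^{\O((\lg\lg k)^2)}$ errors.

\subsection{Our Results}

Our unconditional bounds concern \textit{$\kappa$-bounded linear data structures}, defined in \Cref{section:preliminaries}.
Such a structure stores real linear combinations of the values, up to $\kappa$ in each cell.
Its query coefficients, and the factorization norm of the stored combinations, are at most $\kappa$.
It may subtract, adapt to past operations and rebuild itself, and it finds the cells that it needs for free.
The class contains all the oblivious structures, with $\kappa=\Delta\sqrt{t_u}$, and all the structures that add and subtract stored sums over boxes, with $\kappa=\polylog n$.
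For every constant $d\geq1$, we prove the following for path queries and for $(d+1)$-dimensional range queries:
\begin{itemize}
\item dynamic sums with amortized update time $t_u$ need query time
\[
\Omega\bigl((\lg n/\lg(\kappa\,t_u\lg n))^{d+1}\bigr)
\]
(\Cref{theorem:dynamic}).
For $\kappa\leq t_u^{\O(1)}$, range trees match this whenever $\lg^{d+1+\eps}n\leq t_u\leq n$.
In this range we thus determine the query time in the oblivious group model with bounded multiplicity (\Cref{corollary:oblivious});
\item static sums with $S$ cells need query time
\[
\Omega\bigl((\lg n/\lg(\kappa\,(1+S/n)\lg n))^{d}\bigr)
\]
(\Cref{theorem:static}).
For polylogarithmic $\kappa$ and $S/n$, this is the query time attained for counting in~\cite{HK19,JMS04};
\item any deterministic cell-probe structure for counting that has $n\polylog n$ space and $\O(\lg^{(1-\alpha)d}n)$ query time, for a constant $\alpha\in(0,1)$, yields locally decodable codes of length $k\polylog k$ that use $\polylog k$ queries and tolerate $2^{\Omega(\lg^{\alpha}k)}$ errors (\Cref{theorem:cellProbe}).
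\end{itemize}
The exponents in the first two bounds drop by only $o(1)$ if $\kappa$ is as large as $2^{\lg^{o(1)}n}$, but we do not remove the dependence on $\kappa$.
Static bounds of this size for unrestricted linear structures are closely tied to open problems on matrix rigidity~\cite{DGW19}.
The third result is only a conditional lower bound, since we do not know how to rule out the codes in question.

All three results rest on one combinatorial lemma.
A range tree uses about one cell for each \textit{shape} of canonical box around the query point.
We show that, in any data structure, a probed cell can be tied to at most two shapes on average (\Cref{section:charging}).
If there are far fewer probes than shapes, then for some shape the queries inside a typical box spread their probes thinly, apart from a small set of shared cells.
In a linear structure, averaging these queries writes the identity matrix as a matrix of low rank plus a matrix with few large singular values, which is impossible (\Cref{section:averaging}).
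In a general structure, the same queries form a local decoder.

Several ingredients have precedents.
Setting popular cells aside is common in cell-probe arguments~\cite{PT06}, and the link between thinly spread probes and local decoding is due to Katz and Trevisan~\cite{KT00}.
Singular values were used against bounded coefficients by Chazelle~\cite{Chazelle98} and Raz~\cite{Raz03}, among others.
Our update sequence is a form of the chronogram~\cite{FS89}, and \Cref{lemma:critical} is similar in spirit to Journ\'e's covering lemma~\cite{Journe86}.

\section{Preliminaries}\label{section:preliminaries}

\subparagraph*{Notation.}
Throughout, $D=d+1$, hidden constants may depend on $d$, and $n$ is sufficiently large.
We write $\pnt{p}\preceq\pnt{x}$ if $p_i\leq x_i$ for all $i$, and $\pnt{e}_i$ for the $i$th unit vector.
Norms of vectors are Euclidean, and $\|\cdot\|_F$ is the Frobenius norm.

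\subparagraph*{Paths and Dominance Ranges.}
In the \textit{dominance sum problem} we are given $n$ points of $\{0,\ldots,n-1\}^D$, not necessarily distinct, each with a value.
The query $\pnt{x}$ asks for the total value of the points $\pnt{p}\preceq\pnt{x}$.
This is a special case of the path sum problem.
Indeed, arrange the points in a path in the order of their last coordinates, and use the other coordinates, increased by one, as weight vectors.
The condition $p_D\leq x_D$ selects a prefix of the path, whose end can be read from a table with $n$ entries.
It therefore suffices to prove our lower bounds for dominance queries.

\subparagraph*{The Factorization Norm.}
For a real matrix $U$, let $\gamma_2(U)$ be the least $\gamma$ such that $U=VW$, where the rows of $V$ have norm at most $1$ and the columns of $W$ have norm at most $\gamma$.
It equals the hereditary discrepancy of $U$ up to logarithmic factors~\cite{MNT20}.
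We need only three elementary facts.
\begin{enumerate}
\item[(F1)] $\gamma_2(U)$ is at most the largest norm of a column of $U$. To see this, let $V$ be the identity.
\item[(F2)] Deleting rows does not increase $\gamma_2$. If each column of $U'$ is a signed sum of at most $r$ columns of $U$, then $\gamma_2(U')\leq r\gamma_2(U)$. To see this, apply the same operations to $V$ and $W$.
\item[(F3)] The incidence matrix of any boxes and any points in $\{0,\ldots,\O(n)\}^D$ has $\gamma_2=\O(\lg^Dn)$. This is because a box is a disjoint union of $\O(\lg^Dn)$ dyadic boxes, and a point lies in $\O(\lg^Dn)$ dyadic boxes.
\end{enumerate}

\subparagraph*{Linear Data Structures.}
The \textit{variables} are the node values in the static problem, and the arguments of the updates made so far in the dynamic problem.
Each cell of a \textit{linear data structure} holds some linear forms in the variables, with real coefficients.
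A query reads some cells and returns a linear combination of their forms, which must equal the answer identically.
In the dynamic problem all the forms are initially zero, and an update overwrites some cells with arbitrary forms in the current variables.
All these choices may depend on the tree, the weight vectors and the sequence of operations, but not on the numerical values of the variables.

The space is the number of cells, and the query time is the largest number of cells that a query reads.
The amortized update time is $t_u\geq1$ if, for every $m$, the first $m$ updates perform at most $mt_u$ cell writes.
All other work is free.

\begin{definition}
For $\kappa\geq1$, a linear data structure is \emph{$\kappa$-bounded} if
(i) every cell holds at most $\kappa$ forms;
(ii) the coefficients used by queries are at most $\kappa$ in absolute value; and
(iii) after every operation, the matrix whose rows are the stored forms has $\gamma_2\leq\kappa$.
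\end{definition}

Condition (i) allows many sums to share a cell, as short counters share a word in the word-RAM.
By (F3), condition (iii) holds with $\kappa=\O(\lg^Dn)$ when the stored forms are sums over boxes.

An \textit{oblivious} structure of multiplicity $\Delta$~\cite{Fredman82,Larsen14} is a factorization $AU$ of the incidence matrix of queries and nodes, where $A$ and $U$ have integer entries in $[-\Delta,\Delta]$.
Each row of $A$ has at most $t_q$ nonzero entries, and each column of $U$ has at most $t_u$.
The cells hold the entries of $U\pnt{g}$, where $\pnt{g}$ is the vector of current values.
By (F1), such a structure is $\Delta\sqrt{t_u}$-bounded.

\subparagraph*{Range Trees.}
We record the standard upper bounds against which our results are tight.

\begin{lemma}\label{lemma:upper}
For every integer $b\in[2,n]$, path sums are supported by $\O(\lg^{d+1}n)$-bounded linear data structures with
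(a) update time $\O((b\lg n)^{d+1})$ and query time $\O((\log_bn)^{d+1})$; or
(b) in the static case, $\O(n(b\lg n)^d)$ cells and query time $\O((\log_bn)^d)$.
The structure in (a) is oblivious and has constant multiplicity.
\end{lemma}
\begin{proof}
Root $T$. If the subtree of $v$ occupies the preorder ranks $l$ through $r$, create a point $(\pnt{w}(v),l)$ of value $g(v)$ and a point $(\pnt{w}(v),r+1)$ of value $-g(v)$.
A query on a path that ends at the root is a signed sum of $2^d$ dominance sums over these points.
A general query is a signed sum of at most four such queries.

Build a complete $b$-ary tree over each coordinate, and call an interval \textit{canonical} if it is spanned by the first few children of a node.
Every prefix is a disjoint union of $\O(\log_bn)$ canonical intervals, and every integer lies in $\O(b\lg n)$ of them.
For (a), store the sum over each product of $d+1$ canonical intervals.
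For (b), take each product of $d$ canonical intervals, sort its points by the remaining coordinate, and store the sum up to each coordinate that occurs.
The bound on $\gamma_2$ follows from (F2) and (F3).
\end{proof}

\subparagraph*{Shapes and Grid Boxes.}
Fix integers $B\geq2$ and $K\geq1$, and let $G=\{0,\ldots,B^K-1\}^D$.
We view each coordinate of a point of $G$ as a string of $K$ digits in base $B$.
A \textit{shape} is a vector $\pnt{s}\in\{0,\ldots,K\}^D$, and $|\pnt{s}|=\sum_is_i$.
For $\pnt{x}\in G$, the set $\gbox(\pnt{x},\pnt{s})$ consists of the points of $G$ that agree with $\pnt{x}$ in the leading $s_i$ digits of coordinate $i$, for every $i$.
The $B^{|\pnt{s}|}$ boxes of shape $\pnt{s}$ have equal sizes and partition $G$.

A box $\beta=\prod_i[a_i,b_i)$ has $2^D$ \textit{corners} $\pnt{p}\in\prod_i\{a_i,b_i\}$.
Set $\sgn_\beta(\pnt{p})=(-1)^{|\{i\,:\,p_i=b_i\}|}$.
Expanding $\prod_i(\mathbf{1}[a_i\leq x_i]-\mathbf{1}[b_i\leq x_i])$ gives
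\begin{equation}\label{eq:corners}
\mathbf{1}[\pnt{x}\in\beta]=\sum_{\pnt{p}\text{ a corner of }\beta}\sgn_\beta(\pnt{p})\,\mathbf{1}[\pnt{p}\preceq\pnt{x}].
\end{equation}
Thus, adding $\sgn_\beta(\pnt{p})z$ at each corner $\pnt{p}$ adds $z$ to the answers of exactly the dominance queries in $\beta$.

\section{Charging Memory Cells to Shapes}\label{section:charging}

This section makes no assumption on what the cells contain.
Fix a nonempty set $\Sigma\subseteq[K]^D$ of $M$ shapes and a number $\delta\in(0,1)$, and set
\[
\eta=\delta^2/M^4.
\]
For $X\subseteq G$, let $\rho_X(\pnt{x},\pnt{s})$ be the \textit{density} of $X$ in $\gbox(\pnt{x},\pnt{s})$, that is, the fraction of the points of this box that belong to $X$.
A shape $\pnt{s}\in\Sigma$ is \textit{critical} for $(X,\pnt{x})$ if
\[
\rho_X(\pnt{x},\pnt{s})\geq\delta
\qquad\text{and}\qquad
\rho_X(\pnt{x},\pnt{s}-\pnt{e}_i)<\eta\quad\text{for all }i\in[D].
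\]
In words, $X$ is dense in the box, and becomes sparse when the box is enlarged in any one direction.

\begin{lemma}\label{lemma:critical}
For every $X\subseteq G$, there are at most $2|X|$ pairs $(\pnt{x},\pnt{s})\in X\times\Sigma$ such that $\pnt{s}$ is critical for $(X,\pnt{x})$.
\end{lemma}
\begin{proof}
Let $\theta=M^{-2}$, so that $\eta=\theta^2\delta^2$.
Fix distinct shapes $\pnt{s},\pnt{s}'\in\Sigma$, and let $Y$ be the set of the points of $X$ for which both are critical.
We claim that $|Y|\leq\theta|X|$.

Let $\pnt{u}$ be the coordinatewise minimum of $\pnt{s}$ and $\pnt{s}'$.
It differs from at least one of them, say $\pnt{s}$, and so $\pnt{u}\preceq\pnt{s}-\pnt{e}_i$ for some $i$.
Take a box $\beta$ of shape $\pnt{u}$, and let $\rho$ be the density of $X$ in it.
It suffices to show that $|Y\cap\beta|\leq\theta\rho|\beta|$, because $\rho|\beta|=|X\cap\beta|$.

Suppose first that $\rho\geq\theta\delta^2$.
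The box $\beta$ is partitioned into boxes of shape $\pnt{s}-\pnt{e}_i$.
Each point of $Y\cap\beta$ lies in a part where $X$ has density less than $\eta\leq\theta\rho$.
Together, these parts contain at most $\theta\rho|\beta|$ points of $X$.

Suppose next that $\rho<\theta\delta^2$, and choose $\pnt{y}\in\beta$ uniformly at random.
Both $\rho_X(\pnt{y},\pnt{s})$ and $\rho_X(\pnt{y},\pnt{s}')$ have expectation $\rho$.
By Markov's inequality, each is at least $\delta$ with probability at most $\rho/\delta$.
The first depends only on the digits of $\pnt{y}$ that are fixed by $\pnt{s}$ but not by $\pnt{u}$, and the second only on those fixed by $\pnt{s}'$ but not by $\pnt{u}$.
These two sets of digits are disjoint, so the two random variables are independent.
Hence $|Y\cap\beta|\leq(\rho/\delta)^2|\beta|\leq\theta\rho|\beta|$, which proves the claim.

Let $\nu(\pnt{x})$ be the number of shapes critical for $(X,\pnt{x})$.
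Summing the claim over all pairs of shapes gives $\sum_{\pnt{x}\in X}\binom{\nu(\pnt{x})}{2}\leq\binom{M}{2}\theta|X|\leq|X|$.
The lemma follows, since $\nu\leq1+\binom{\nu}{2}$ for every integer $\nu\geq0$.
\end{proof}

Now let each query $\pnt{x}\in G$ read a set $R(\pnt{x})$ of at most $t$ cells.
For a cell $c$, let $X_c=\{\pnt{x}\in G\,|\,c\in R(\pnt{x})\}$ be the set of its readers.
We call $c$ a \textit{hub} for $\pnt{s}\in\Sigma$ if, for some $i$, the set $X_c$ has density at least $\eta$ in some box of shape $\pnt{s}-\pnt{e}_i$.
Let $H_{\pnt{s}}$ be the set of the hubs for $\pnt{s}$.
A query $\pnt{x}$ is \textit{$\pnt{s}$-smooth} if
\[
\rho_{X_c}(\pnt{x},\pnt{s})<\delta\qquad\text{for every }c\in R(\pnt{x})\setminus H_{\pnt{s}}.
\]

\begin{lemma}\label{lemma:smooth}
For any sets $R(\pnt{x})$ of size at most $t$, the following hold:
\begin{enumerate}
\item[(a)] $|H_{\pnt{s}}|\leq DtM^4B^{|\pnt{s}|-1}/\delta^2$ for every $\pnt{s}\in\Sigma$;
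\item[(b)] for uniformly random $(\pnt{x},\pnt{s})\in G\times\Sigma$, the query $\pnt{x}$ fails to be $\pnt{s}$-smooth with probability at most $2t/M$;
\item[(c)] if $\beta$ is a box of shape $\pnt{s}\in\Sigma$ and $c\notin H_{\pnt{s}}$, then fewer than $\delta|\beta|$ of the $\pnt{s}$-smooth queries in $\beta$ read $c$.
\end{enumerate}
\end{lemma}
\begin{proof}
In any box, the densities of the sets $X_c$ add up to at most $t$, so at most $t/\eta$ of them reach $\eta$.
There are $DB^{|\pnt{s}|-1}$ boxes of the shapes $\pnt{s}-\pnt{e}_i$, which gives (a).

If $\pnt{x}$ is not $\pnt{s}$-smooth, then some $c\in R(\pnt{x})\setminus H_{\pnt{s}}$ has $\rho_{X_c}(\pnt{x},\pnt{s})\geq\delta$.
As $c$ is not a hub, $\pnt{s}$ is critical for $(X_c,\pnt{x})$.
By \Cref{lemma:critical}, the number of such pairs $(\pnt{x},\pnt{s})$ is at most $\sum_c2|X_c|\leq2t|G|$, which gives (b).

For (c), if even one $\pnt{s}$-smooth query in $\beta$ reads $c$, then $|X_c\cap\beta|<\delta|\beta|$ by the definition of smoothness.
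\end{proof}

\section{Averaging Lemma for Linear Data Structures}\label{section:averaging}

We next show that a bounded linear structure needs $\Omega(M)$ probes to add up one number of each of $M$ shapes.
The lemma is stated so that it serves both the dynamic and the static problem.

\begin{lemma}\label{lemma:averaging}
Let $h,\kappa\geq1$, and let $\Sigma\subseteq[K]^D$ be a set of $M\geq1$ shapes.
Introduce a variable $z_\beta$ for every box $\beta$ whose shape is in $\Sigma$.
Consider a memory whose cells each hold at most $\kappa$ linear forms in these variables, such that
\begin{enumerate}
\item[(i)] for every $\pnt{x}\in G$, the form $\sum_{\pnt{s}\in\Sigma}z_{\gbox(\pnt{x},\pnt{s})}$ is a linear combination, with coefficients in $[-\kappa,\kappa]$, of the forms in at most $t$ cells;
\item[(ii)] the matrix of the stored forms has $\gamma_2\leq2^D\kappa$; and
\item[(iii)] for every $\pnt{s}\in\Sigma$, the variables of the boxes of shape $\pnt{s}$ occur in at most $hB^{|\pnt{s}|}$ cells altogether.
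\end{enumerate}
If $B\geq D\,2^{4D+14}(h\kappa M)^{13}$, then $t>M/8$.
\end{lemma}
\begin{proof}
Assume that $t\leq M/8$.
We apply \Cref{lemma:smooth} to the sets of cells in (i), with
\[
\delta=\frac{1}{128\cdot4^Dh\kappa^6M}.
\]
The assumption on $B$ implies that $B\geq\kappa DM^5/\delta^2$.

By \Cref{lemma:smooth}(b), there is a shape $\pnt{s}\in\Sigma$ for which at least three quarters of the queries are $\pnt{s}$-smooth.
Fix this shape, and call these queries smooth.
Let $\mathcal{I}$ be the set of the boxes of shape $\pnt{s}$ in which at least half of the queries are smooth, and let $m=|\mathcal{I}|$.
Then $m\geq B^{|\pnt{s}|}/2$.

Let $U$ be the following submatrix of the matrix of the stored forms.
Its rows are the forms in the cells counted in (iii) for $\pnt{s}$, and its columns are the variables $z_\beta$ with $\beta\in\mathcal{I}$.
It has at most $2\kappa hm$ rows.
By (ii) and (F2), we can write $U=VW$ with
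\begin{equation}\label{eq:VW}
\|V\|_F^2\leq2\kappa hm,\qquad\|W\|_F^2\leq4^D\kappa^2m.
\end{equation}

Let $a_{\pnt{x}}$ be the row vector of the coefficients that the query $\pnt{x}$ gives to the rows of $U$.
It has at most $t\kappa$ nonzero entries, so $\|a_{\pnt{x}}\|^2\leq t\kappa^3$.
The forms omitted from $U$ contain no variable of shape $\pnt{s}$.
Hence, if $\pnt{x}\in\beta\in\mathcal{I}$, then by (i) the vector $a_{\pnt{x}}U$ is the unit vector indexed by $\beta$.
Let $A$ be the matrix whose row $\beta\in\mathcal{I}$ is the average of $a_{\pnt{x}}$ over the smooth queries $\pnt{x}\in\beta$.
Then $AU$ is the $m\times m$ identity matrix.

Write $A=A_1+A_2$, where $A_1$ keeps the columns of the forms stored in hubs for $\pnt{s}$, and $A_2$ keeps the other columns.
By \Cref{lemma:smooth}(a),
\[
\operatorname{rank}A_1\leq\kappa|H_{\pnt{s}}|\leq\frac{\kappa DtM^4}{\delta^2B}\,B^{|\pnt{s}|}\leq\frac{B^{|\pnt{s}|}}{8}\leq\frac m2.
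\]
To bound $A_2$, take a box $\beta\in\mathcal{I}$, a form $f$ stored outside the hubs, and a uniformly random smooth query $\pnt{x}\in\beta$.
By \Cref{lemma:smooth}(c) and the definition of $\mathcal{I}$, we have $a_{\pnt{x}}(f)\neq0$ with probability at most $2\delta$.
The Cauchy--Schwarz inequality gives $(\mathbb{E}\,a_{\pnt{x}}(f))^2\leq2\delta\,\mathbb{E}[a_{\pnt{x}}(f)^2]$.
Summing over $f$ and $\beta$, we obtain
\begin{equation}\label{eq:A2}
\|A_2\|_F^2\leq2\delta t\kappa^3m.
\end{equation}

Any matrix $Z$ has fewer than $m/6$ singular values greater than $\sqrt{6/m}\,\|Z\|_F$.
So there is a subspace $L_Z$ of codimension less than $m/6$ on which $\|Zv\|^2\leq(6/m)\|Z\|_F^2\|v\|^2$.
Consider the following conditions on a vector $v\in\mathbb{R}^m$:
\[
A_1Uv=0,\qquad v\in L_W,\qquad Wv\in L_V,\qquad VWv\in L_{A_2}.
\]
They amount to fewer than $m/2+3(m/6)=m$ homogeneous linear equations, so some $v\neq0$ satisfies them all.
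For this vector, $v=AUv=A_2VWv$.
By \eqref{eq:VW}, \eqref{eq:A2} and $t\leq M/8$,
\[
1\leq\Bigl(\frac6m\Bigr)^3\|A_2\|_F^2\,\|V\|_F^2\,\|W\|_F^2\leq864\cdot4^D\,\delta\,t\,h\,\kappa^6\leq\frac{108}{128},
\]
which is a contradiction.
\end{proof}

\section{Dynamic Path Sums}\label{section:dynamic}

Here we use all the shapes, so $\Sigma=[K]^D$ and $M=K^D$.
The point set is the grid $\{0,\ldots,\lfloor n^{1/D}\rfloor-1\}^D$, padded arbitrarily to $n$ points.
We shall have $B^{DK}\leq n$, so that this grid contains $G$.

To \textit{refresh} a shape, we go through its boxes and perform one update at each corner of each box.
We skip the corners that have a coordinate equal to $B^K$, since they contribute nothing to \eqref{eq:corners} for $\pnt{x}\in G$.
The update sequence consists of rounds $\tau=0,1,\ldots,B^{DK}-1$.
Round $\tau$ refreshes every shape $\pnt{s}\in\Sigma$ for which $B^{|\pnt{s}|}$ divides $\tau$.

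\begin{lemma}\label{lemma:goodRound}
If the amortized update time is $t_u$, then there is a round at the end of which the following holds.
For every $\pnt{s}\in\Sigma$, at most $2^DM^2t_uB^{|\pnt{s}|}$ cells have been written since the latest refresh of $\pnt{s}$ began.
\end{lemma}
\begin{proof}
A shape $\pnt{s}$ is refreshed $B^{DK-|\pnt{s}|}$ times, with at most $2^DB^{|\pnt{s}|}$ updates each time.
The whole sequence therefore causes at most $2^DMt_uB^{DK}$ writes.

For each $\pnt{s}$, divide the rounds into $B^{DK-|\pnt{s}|}$ \textit{phases} of $B^{|\pnt{s}|}$ consecutive rounds.
The shape $\pnt{s}$ is refreshed in the first round of each of these phases.
Let $N_{\pnt{s}}(\tau)$ be the number of writes in the phase that contains round $\tau$.
For a uniformly random $\tau$, the expectation of $N_{\pnt{s}}(\tau)/B^{|\pnt{s}|}$ is at most $2^DMt_u$.
Hence some $\tau$ satisfies $\sum_{\pnt{s}\in\Sigma}N_{\pnt{s}}(\tau)/B^{|\pnt{s}|}\leq2^DM^2t_u$, and this round has the required property.
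\end{proof}

Combining \Cref{lemma:goodRound,lemma:averaging} gives our main result.

\begin{theorem}\label{theorem:dynamic}
Let $d\geq1$ be a constant integer.
Every $\kappa$-bounded linear data structure for dynamic path sums with $d$-dimensional weight vectors, or for dynamic dominance sums in $d+1$ dimensions, that has amortized update time $t_u$ has query time
\[
\Omega\left(\left(\frac{\lg n}{\lg(\kappa\,t_u\lg n)}\right)^{d+1}\right).
\]
\end{theorem}
\begin{proof}
Let $\Lambda=\kappa t_u\lg n$ and $K=\lfloor c\lg n/\lg\Lambda\rfloor$, where $c\in(0,1)$ is a sufficiently small constant depending on $D$.
If $K=0$, then the claimed bound is $\Omega(1)$ and holds trivially.
Otherwise, set $B=\lfloor n^{1/(DK)}\rfloor\geq\lfloor\Lambda^{1/(cD)}\rfloor$ and $h=2^DM^2t_u$.
Since $M\leq\Lambda^D$, we have $h\kappa M\leq2^D\Lambda^{3D+1}$.
For small enough $c$, the condition on $B$ in \Cref{lemma:averaging} thus holds.

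Run the update sequence up to the end of the round given by \Cref{lemma:goodRound}.
In the latest refresh of each shape, substitute $\sgn_\beta(\pnt{p})z_\beta$ for the argument of the update made for the corner $\pnt{p}$ of the box $\beta$.
Substitute zero for the arguments of all the other updates.
We check the conditions of \Cref{lemma:averaging} for the resulting memory.

By \eqref{eq:corners}, the answer to the dominance query $\pnt{x}\in G$ becomes $\sum_{\pnt{s}\in\Sigma}z_{\gbox(\pnt{x},\pnt{s})}$.
So (i) holds, with $t$ equal to the query time.
The column of $z_\beta$ is a signed sum of at most $2^D$ original columns, and (F2) gives (ii).
A variable of shape $\pnt{s}$ can occur only in a cell written since the latest refresh of $\pnt{s}$ began, and \Cref{lemma:goodRound} gives (iii).
Therefore $t>K^D/8$.
\end{proof}

\begin{corollary}\label{corollary:oblivious}
For either problem, every oblivious data structure of multiplicity $\Delta$ satisfies
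\[
t_q=\Omega\bigl((\lg n/\lg(\Delta t_u\lg n))^{d+1}\bigr)
\quad\text{and}\quad
t_u=\Omega\bigl((\lg n/\lg(\Delta t_q\lg n))^{d+1}\bigr).
\]
If $\eps>0$ is a constant and $\lg^{d+1+\eps}n\leq t_u\leq n$, then the optimal query time of structures of constant multiplicity is $\Theta((\lg n/\lg t_u)^{d+1})$.
\end{corollary}
\begin{proof}
The first bound is \Cref{theorem:dynamic} with $\kappa=\Delta\sqrt{t_u}$.
Its proof uses only points and queries of the grid.
Reflecting the grid in every coordinate turns its dominance matrix into the transpose.
Transposing the factorization therefore exchanges $t_u$ and $t_q$, which gives the second bound.
The matching upper bound is \Cref{lemma:upper}(a) with $b=\Theta(t_u^{1/(d+1)}/\lg n)=t_u^{\Omega(1)}$.
\end{proof}

\section{Static Path Sums}\label{section:static}

In the static problem, any cell may involve any variable.
We therefore keep only shapes that have nearly $n$ boxes, at the cost of one factor of $K$.
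Given an integer $K$ with $2D\leq K\leq\lg n$, set
\begin{equation}\label{eq:staticParameters}
\Sigma=\{\pnt{s}\in[K]^D\,:\,|\pnt{s}|=K\},\qquad
M=\binom{K-1}{d}=\Theta(K^d),\qquad
B=\Bigl\lfloor\Bigl(\frac{n}{2^DM}\Bigr)^{1/K}\Bigr\rfloor.
\end{equation}
Whenever $B\geq K$, we have $(B+1)^K\leq3B^K$, and hence
\begin{equation}\label{eq:staticSize}
\frac{n}{3\cdot2^DM}\leq B^K\leq\frac{n}{2^DM}.
\end{equation}
The \textit{corner set} has a separate point for each corner of each box whose shape is in $\Sigma$.
It has $2^DMB^K\leq n$ points, with coordinates at most $B^K<n$.
A \textit{dummy point} is a copy of $(B^K,\ldots,B^K)$. It is not counted by any query in $G$.

\begin{theorem}\label{theorem:static}
Let $d\geq1$ be a constant integer.
Every $\kappa$-bounded linear data structure for static path sums with $d$-dimensional weight vectors, or for static dominance sums in $d+1$ dimensions, that uses at most $S$ cells on inputs of size $n$ has worst-case query time
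\[
\Omega\left(\left(\frac{\lg n}{\lg(\kappa\,(1+S/n)\lg n)}\right)^{d}\right).
\]
\end{theorem}
\begin{proof}
Let $\Lambda=\kappa(1+S/n)\lg n$ and $K=\lfloor c\lg n/\lg\Lambda\rfloor$, for a sufficiently small constant $c\in(0,1/2)$.
If $K<2D$, the bound is trivial.
Otherwise, use the parameters \eqref{eq:staticParameters}.
As $2^DM\leq\sqrt n$, we have $B\geq\lfloor\Lambda^{1/(2c)}\rfloor\geq K$.
By \eqref{eq:staticSize}, $S\leq hB^K$ for $h=3\cdot2^DM(1+S/n)$.
Also $h\kappa M\leq3\cdot2^D\Lambda^{2D+1}$, so the condition on $B$ in \Cref{lemma:averaging} holds for small enough $c$.

Build the structure over the corner set, padded with dummy points to size $n$.
Substitute $\sgn_\beta(\pnt{p})z_\beta$ for the value of the point created for the corner $\pnt{p}$ of $\beta$, and zero for the values of the dummy points.
Conditions (i) and (ii) of \Cref{lemma:averaging} follow from \eqref{eq:corners} and (F2), as before.
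Condition (iii) holds because the entire memory has at most $hB^K$ cells.
The query time therefore exceeds $M/8=\Omega(K^d)$.
\end{proof}

For $\lg^{d+\eps}n\leq S/n\leq n$ and $\kappa\leq(S/n)^{\O(1)}$, the bound is $\Omega((\lg n/\lg(S/n))^d)$.
It is matched by \Cref{lemma:upper}(b) with $b=\Theta((S/n)^{1/d}/\lg n)$.

\section{Path Counting in the Cell-Probe Model}\label{section:cellProbe}

We now drop linearity.
A cell-probe structure encodes its input arbitrarily in $S$ cells of $w$ bits.
A query reads at most $t$ cells, each chosen deterministically from the query and the cells already read.

A map $C:\{0,1\}^k\to\{0,1\}^\ell$ is a \textit{locally decodable code} of length $\ell$ that uses $q$ queries and tolerates $E$ errors if it has a randomized decoder with the following property.
For every message $m$, every index $i$ and every word that differs from $C(m)$ in at most $E$ positions, the decoder reads at most $q$ bits of the word and returns $m_i$ with probability at least $2/3$.
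The decoder may be adaptive, and we do not restrict its computation.

Fix a constant $\alpha\in(0,1)$.
Assume that dominance counting in $D$ dimensions has a cell-probe structure with
\[
S=n\polylog n,\qquad w=\polylog n,\qquad t=\O(\lg^{(1-\alpha)d}n).
\]
Use the parameters \eqref{eq:staticParameters}, with $K=\Theta(\lg^{1-\alpha}n)$ large enough that $M\geq200t$.
Then $M=\polylog n$ and $B=2^{\Theta(\lg^\alpha n)}\geq K$.
Set
\[
k=B^K,\qquad\delta=B^{-1/4}.
\]
By \eqref{eq:staticSize}, $k\leq n\leq k\polylog k$.
We index the message bits, and the $k$ boxes of each shape in $\Sigma$, by $\mathbb{Z}_k$.

We first build a code that depends on a \textit{seed} $\omega$.
The seed consists of a shift $a\in\mathbb{Z}_k$ and a mask bit $r_\beta$ for every box $\beta$ whose shape is in $\Sigma$.
Given a message $m$, let $z_\beta=m_{j-a}\oplus r_\beta$, where $j$ is the index of $\beta$.
Take the points of the corner set that belong to boxes with $z_\beta=1$, and pad them with dummy points to size $n$.
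By \eqref{eq:corners}, the answer to the counting query $\pnt{x}\in G$ has parity
\begin{equation}\label{eq:parity}
\bigoplus_{\pnt{s}\in\Sigma}z_{\gbox(\pnt{x},\pnt{s})}.
\end{equation}
Let $R(\pnt{x})$ be the set of the cells that this query reads on this input.
These sets define hubs and smooth queries as in \Cref{section:charging}.
The word $C_\omega(m)$ has three parts:
\begin{itemize}
\item the \textit{memory} of the data structure;
\item a \textit{table} of all the bits $z_\beta$;
\item for each $\pnt{s}\in\Sigma$, $\lceil1/\delta\rceil$ copies of a \textit{hub list}, which gives the addresses and contents of the cells of $H_{\pnt{s}}$ in the order of their addresses.
\end{itemize}
We pad each hub list to $\lceil DtM^4k/\sqrt B\rceil$ entries, which suffices by \Cref{lemma:smooth}(a).
The layout is then independent of $m$ and $\omega$.
All the hub lists together take $o(k)$ bits, so the word has $k\polylog k$ bits.

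To decode $m_i$ given $\omega$, choose $\pnt{s}\in\Sigma$ uniformly, and let $\beta$ be its box of index $i+a$.
Choose $\pnt{x}\in\beta$ and one copy of the hub list of $\pnt{s}$, both uniformly.
Simulate the query $\pnt{x}$ for at most $t$ probes.
Look up each probed cell in the chosen list by binary search, and read it from the memory only if it is absent from the list.
Finally, read $z_{\gbox(\pnt{x},\pnt{s}')}$ from the table for every $\pnt{s}'\in\Sigma\setminus\{\pnt{s}\}$.
By \eqref{eq:parity}, these bits and the answer determine $z_\beta$, and we return $z_\beta\oplus r_\beta$.

The decoder reads $\polylog k$ bits, and on an uncorrupted word it always returns $m_i$.
Call its run on the uncorrupted word \textit{smooth} if $\pnt{x}$ is $\pnt{s}$-smooth.
Let $\phi(\omega,m,i)$ be the probability that this run is not smooth.

\begin{lemma}\label{lemma:seeded}
Fix a message $m$ and an index $i$.
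\begin{enumerate}
\item[(a)] For a uniformly random seed $\omega$, the expectation of $\phi(\omega,m,i)$ is at most $1/100$.
\item[(b)] For every seed $\omega$ and every position of $C_\omega(m)$, the probability that the run is smooth and reads that position is at most $\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
The masks make the bits $z_\beta$ uniformly random and independent of the shift $a$.
Condition on these bits. This fixes the input and all the sets $R(\pnt{x})$, while the index $i+a$ remains uniform.
Hence $(\pnt{x},\pnt{s})$ is uniform in $G\times\Sigma$.
By \Cref{lemma:smooth}(b), the run fails to be smooth with probability at most $2t/M\leq1/100$, which proves (a).

For (b), condition on $\pnt{s}$, which fixes $\beta$.
A position of the memory is read only if its cell belongs to $R(\pnt{x})\setminus H_{\pnt{s}}$, so \Cref{lemma:smooth}(c) gives the bound.
A position of the table is read only if $\pnt{x}$ lies in a particular box of some shape $\pnt{s}'\neq\pnt{s}$.
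Since $|\pnt{s}'|=|\pnt{s}|$, that box fixes a digit that $\beta$ leaves free, and so the probability is at most $1/B\leq\delta$.
A position of a hub list is read only if its copy is chosen, which has probability at most $\delta$.
\end{proof}

It remains to remove the seed, which we do by sampling, as in Newman's theorem~\cite{Newman91}.

\begin{theorem}\label{theorem:cellProbe}
Let $d\geq1$ be a constant integer and $\alpha\in(0,1)$ a constant.
Suppose that path counting with $d$-dimensional weight vectors, or dominance counting in $d+1$ dimensions, has a deterministic cell-probe structure with $n\polylog n$ cells of $\polylog n$ bits and query time $\O(\lg^{(1-\alpha)d}n)$.
Then, for infinitely many $k$, there is a locally decodable code for $k$-bit messages that has length $k\polylog k$, uses $\polylog k$ queries and tolerates $2^{\Omega(\lg^\alpha k)}$ errors.
\end{theorem}
\begin{proof}
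By \Cref{section:preliminaries}, we may assume that the structure is for dominance counting.
Call a tuple $(\omega_1,\ldots,\omega_p)$ of seeds \textit{good} for $m$ if $\frac1p\sum_j\phi(\omega_j,m,i)\leq1/50$ for every $i$.
By \Cref{lemma:seeded}(a), Hoeffding's inequality and a union bound over $i$, there is $p=\O(\lg k)$ such that a random tuple is good for any fixed $m$ with probability at least $1/2$.
Draw $k+1$ tuples independently.
The probability that some message has no good tuple among them is at most $2^k\cdot2^{-(k+1)}<1$.
We can thus fix $k+1$ tuples that include a good one for every message, and build them into the decoder.

The codeword of $m$ consists of $\lceil1/\delta\rceil$ copies of the number of a tuple that is good for $m$, followed by the words $C_{\omega_1}(m),\ldots,C_{\omega_p}(m)$ of that tuple.
Its length is $k\polylog k$.
The decoder reads a random copy of the number, picks $j\in[p]$ uniformly, and decodes the $j$th word with the seed $\omega_j$.
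It reads $\polylog k$ bits, and it answers arbitrarily if it meets malformed data.

On the uncorrupted codeword, the run is smooth with probability at least $49/50$.
For each position, the probability that the run is smooth and reads it is at most $\delta$.
This follows from \Cref{lemma:seeded}(b) for the positions of the $p$ words, and from the random choice of a copy for the other positions.
Now corrupt at most $1/(100\delta)$ positions.
With the same random choices, the decoder behaves exactly as before unless its uncorrupted run reads one of them.
It therefore errs with probability at most $1/50+1/100<1/3$.
Finally, $1/(100\delta)=B^{1/4}/100=2^{\Omega(\lg^\alpha k)}$.
\end{proof}

\end{document}
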